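# Exclusive final states from a frame-independent dipole cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a dipole cascade with saturation in which the distribution of exclusive final states is exactly independent of the Lorentz frame used to generate them.

The DIPSY model has this property only approximately. We show that the defect cannot be removed by adding swings or recombinations to independently splitting dipoles with an eikonal interaction. We instead let dipoles share their splittings, using the symmetry of the splitting weight in the three corners of a triangle. The cascade has two transverse dimensions and positive probabilities. It includes pomeron loops at all rapidities, a running coupling and lightcone ordering.

The price is a contact interaction between cells in transverse phase space. For small cells we recover Mueller's cascade, and in dilute collisions the fully differential BFKL cross section, with no reweighting of hard gluons. All results are analytic, and no comparison with data is made.

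**Keywords:** Small-$x$ physics, Saturation, Dipole model, Pomeron loops

## 1 Introduction

In Mueller's formulation [1] of BFKL evolution [2], two hadrons separated by a rapidity $Y$ are evolved to a common rapidity $y_0$, where their dipoles interact. No observable should depend on $y_0$. Multiple interactions produce only those pomeron loops which cross $y_0$, however, so the cascades must supply all other loops with exactly matching weights.

Flensburg, Gustafson and Lönnblad [3] extended this picture to exclusive final states in the generator DIPSY, where loops inside the cascades come from a dipole "swing" [4]. They used frame independence as a tuning criterion. Their total cross section still varies between frames by up to about 20%, and their transverse momentum spectrum is much harder in an asymmetric frame. Some hard gluons must also be reweighted to get the correct spectrum. A later implementation [5] leaves out saturation within the cascade, noting that the swing is not enough for frame independence. Recent generators with saturation [6] treat deep inelastic scattering, where only the target is dense.

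Exact frame independence is known in toy models with zero [7] or one [8] transverse dimension, in which a dipole is unchanged by an emission. It is also known in stochastic versions of soft-pomeron field theory [9], and soft-pomeron loops are included in the generator QGSJET-II [10]. For the QCD kernel the required $2\to1$ vertex is not positive [11]. Avsar [12] proposed $k\to k+1$ transitions instead, but did not obtain a frame-independent set of rates. Self-dual Hamiltonians have been constructed [13], but none is known to satisfy both $s$- and $t$-channel unitarity in QCD [14].

In this paper we give a probabilistic cascade, built on Mueller's kernel, for which the whole partonic final state is frame independent. To our knowledge it is the first such model, even for inclusive cross sections. The method is adapted from Harris's graphical construction of particle systems [15]. An event is generated as follows:

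1. Each hadron is represented by a set of occupied modes in transverse phase space.
2. The two sets are evolved independently to $y_0$, with the same algorithm.
3. Dipoles which meet in the same mode interact.
4. Their ancestors form the backbone, whose vertices give the real gluons.

Section 2 explains why the eikonal scheme cannot be repaired by extra transitions. The new cascade is defined in section 3 and its final states in section 4. In section 5 we prove frame independence and derive the Mueller and BFKL limits. Section 6 contains our conclusions, and technical details are collected in two appendices.

## 2 The dipole cascade and the frame problem

### 2.1 Splitting and eikonal interaction

A dipole $(12)$, with charge at $\mathbf x_1$ and anticharge at $\mathbf x_2$, splits into $(13)$ and $(32)$ at the rate

$$
\frac{d\mathcal P}{dy}=K(12|3)\,d^2x_3,\qquad K(12|3)=\frac{w}{2\pi}\,\frac{r_{12}^2}{r_{13}^2\,r_{32}^2}. \tag{2.1}
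$$

At leading logarithmic (LL) accuracy $w=\bar\alpha=N_c\alpha_s/\pi$. We let $w$ be any *symmetric* function of the three lengths which is continuous and non-negative when they all lie between two cutoffs $\rho$ and $R$, and zero otherwise. This allows a coupling running with the shortest side, as in [3]. Confinement may be modelled by a symmetric damping of large triangles. The total rate $\Gamma=\int K\,d^2x_3$ is bounded by a constant $\Gamma_*$.

In the eikonal approximation two cascades avoid a non-diffractive interaction with probability

$$
S=\exp\Big(-2\sum_{a,a'}f(a,a')\Big),\qquad 2f(12,34)=\alpha_s^2\ln^2\frac{r_{14}\,r_{23}}{r_{13}\,r_{24}}, \tag{2.2}
$$

where $a$ and $a'$ run over the dipoles in the projectile and the target.

### 2.2 Why added transitions cannot help

Suppose that all dipoles split independently according to eq. (2.1), and that states with several dipoles may also undergo arbitrary other transitions at finite, non-negative rates. *Then $\langle S\rangle$ cannot be frame independent for all initial states.*

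To see this, take a target dipole $a_0=(uv)$ with $\Gamma>0$, and two projectile dipoles $a_1,a_2$ whose ends lie on its perpendicular bisector. Then $f(a_i,a_0)=0$ and $S=1$. If the target emits a gluon at $\mathbf z$, dipole $a_i$ avoids interaction with probability

$$
S_i(\mathbf z)=e^{-2f(a_i,uz)-2f(a_i,zv)},
$$

which is below 1 for almost all $\mathbf z$.

Frame independence for $a_i$ alone requires its splitting to lower $\langle S\rangle$ at the rate $\int d^2z\,K(uv|z)(1-S_i)$. With both dipoles present these rates add, since the spectator contributes a factor 1. The other transitions cannot raise $S$ above 1, so they give a further loss rate $L\ge0$.

Evolving the target instead gives the loss rate $\int d^2z\,K(uv|z)(1-S_1S_2)$. The two frames therefore differ by

$$
L+\int d^2z\,K(uv|z)\,(1-S_1)(1-S_2)>0. \tag{2.3}
$$

To lowest order in $f$ this integral appears in [12]. Our choice of configuration fixes its sign and that of every possible correction. The argument concerns the LL scheme, without energy conservation, and shows that the independence of the splittings or the interaction (2.2) has to be changed. We change both.

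## 3 From dipoles to triangles

### 3.1 A symmetry of the splitting weight

Let $\mathbf X$ be the centre of a dipole and $\mathbf r=\mathbf x_1-\mathbf x_2$. Following [3] we associate with it the momentum $\mathbf k=\mathbf r/r^2$. The conformally invariant measure is then the volume in transverse phase space,

$$
d\mu=\frac{d^2x_1\,d^2x_2}{r_{12}^4}=d^2X\,d^2k .
$$

Multiplying by the splitting rate gives

$$
d\nu\equiv d\mu\;K(12|3)\,d^2x_3=\frac{w}{2\pi}\,\frac{d^2x_1\,d^2x_2\,d^2x_3}{r_{12}^2\,r_{23}^2\,r_{31}^2}, \tag{3.1}
$$

which is symmetric in all three points. This is the familiar hermiticity of the BFKL kernel [16]. We use it to generate triangles *before* deciding which side is the parent.

### 3.2 Modes in transverse phase space

We divide the dipoles with $\rho\le r\le R$ into cells of equal $\mu$-volume $N\tau$, with $N\ge6$ an integer. Within a cell, corresponding end points differ by at most $\Delta$. A *mode* is a cell together with one of $N$ indices, similar to the colour indices used for the swing. Each mode $c$ has a momentum $\mathbf k_c$, that of a fixed dipole in its cell. We arrange that reversing dipoles maps cells to cells and changes the sign of $\mathbf k_c$.

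The new parameter $\tau$ is the volume per mode. It sets the saturation density $1/\tau$, and the usual counting suggests $\tau\propto\alpha_s^2$. Bins with a maximal occupancy were used in [17] to impose saturation by a veto.

A triangle has six oriented sides $(ij)$. We give them six different indices, chosen uniformly at random, so that they belong to six different modes. Triangles are distributed over ordered triples of points and over rapidity as a Poisson process with intensity

$$
\frac{1}{6\tau}\,d\nu\,dy. \tag{3.2}
$$

Consider a mode $c$ with cell $C$. Each of the six sides has the index of $c$ with probability $1/N$, and these alternatives are exclusive. By eq. (3.1) they contribute equally. Naming the side in question $(12)$, triangles meet $c$ at the rate

$$
\frac{1}{N\tau}\int_C d\mu\;K(12|3)\,d^2x_3 , \tag{3.3}
$$

which is Mueller's rate averaged over the cell.

### 3.3 Splitting and saturation

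Call two sides *adjacent* if they have the same first point or the same second point. This relation is symmetric and arranges the sides in a ring,

$$
(12)-(13)-(23)-(21)-(31)-(32)-(12). \tag{3.4}
$$

At LL accuracy a mode is empty or occupied, and there is a single evolution rule:

> *A side is occupied just after a triangle if and only if at least one of its two neighbours was occupied just before.*

A lone dipole $(12)$ is thus replaced by $(13)$ and $(32)$ at the rate (3.3). If both $(12)$ and $(23)$ are present they split together, into $(13)$, $(32)$ and $(21)$, and their common daughter appears only once. This is a $2\to3$ transition of the general type anticipated in [12], and it closes pomeron loops within the cascade.

### 3.4 Lightcone ordering

To include ordering we let a change in transverse momentum use up rapidity. Each side $a$ of a triangle at rapidity $y$ gets an *entrance* at $y-d_a$ and an *exit* at $y+d_a$, where

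$$
d_a=\kappa\,\big|\ln(k_a/k_{\rm med})\big| .
$$

Here $k_a$ is the magnitude of the momentum of its mode, and $k_{\rm med}$ is the median over the three edges. The switch $\kappa$ is 1 with ordering and 0 without. Adjacent sides belong to different edges, so the median lies between their momenta and

$$
d_a+d_{a'}=\kappa\,|\ln(k_a/k_{a'})|. \tag{3.5}
$$

An exit at $s$ and an entrance at $s'>s$ are joined by a *link* if they are in the same mode, and no triangle with rapidity strictly between $s$ and $s'$ has a side in that mode. The general rule is that a dipole follows every link from its exit, and then leaves through the exits of the two adjacent sides. For $\kappa=0$ this is the rule of section 3.3.

### 3.5 Initial configurations

The projectile is a finite random set $A$ of modes, regarded as exits at $y=0$. The target is a finite random set $B$, regarded as entrances at $y=Y$. At fixed impact parameter $\mathbf b$ they are independent of each other and of the triangles. Frame independence needs nothing more, but two choices are of special interest.

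**Impact-factor sources.** For either hadron, modes are occupied independently with probability $1-e^{-\lambda_c}$, where

$$
\lambda_c=\frac{1}{N\sqrt\tau}\int_C d\mu\;g(\mathbf X)\,\frac{\Phi(\mathbf k)}{k^2}. \tag{3.6}
$$

Here $g$ is a bounded, normalized profile centred on the hadron, and $\Phi\ge0$ is its impact factor, taken continuous and even. For a dipole $\mathbf r$ we have $\Phi=4\alpha_s\sin^2(\mathbf k\cdot\mathbf r/2)$, since Parseval's formula applied to eq. (2.2) gives $\int d^2b\,2f=\int d^2k\,\Phi_A\Phi_B/k^4$.

**Eikonal sources.** Here $A$ consists of the modes of the projectile's valence dipoles, with random indices. The target modes are occupied as above, but with $\lambda_c$ equal to the cell average of $2\sum_{a'}f(a,a')$, summed over the target's valence dipoles.

## 4 Generating the final states

### 4.1 Evolving the cascades

The projectile is evolved from 0 to $y_0$ by generating triangles in order of rapidity. Only those with a side in a previously reached mode are needed. Each such mode proposes triangles at the rate (3.3), and a triangle with $m$ sides in such modes is accepted with probability $1/m$. This reproduces eq. (3.2) with unit weights.

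Each triangle adds at most five modes. The number of reached modes is therefore bounded by a linear birth process with rate $\Gamma_*$ per mode. It is finite, and all its moments are finite for a given $A$.

For each reached exit we record $(c,s,h)$. Here $c$ is its mode, $s$ its rapidity, and $h$ the rapidity of the first triangle in that mode between $s$ and $y_0$. If there is none, or if $s>y_0$, we put $h=\infty$.

The target is evolved independently from $B$ *with the same algorithm*, over the range $Y-y_0$, and is then mirrored by $y\to Y-y$. This gives entrances with records $(c',s',h')$, where $h'<s'$.

### 4.2 The interactions and the backbone

A projectile exit and a target entrance interact, and are joined by a link, if

$$
c=c'\qquad\text{and}\qquad h'<s<s'<h. \tag{4.1}
$$

For $\kappa=0$ this means that both cascades occupy the same mode at $y_0$. A non-diffractive event occurs if at least one pair interacts.

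The *backbone* consists of the interaction links, together with all chains of links leading to them from $A$ and from $B$. All other branches are virtual and are dropped.

### 4.3 Gluon momenta

A triangle contains two vertices. One joins the entrances $(12),(23),(31)$ to the exits $(13),(32),(21)$, and the other has these roles exchanged. Every backbone link carries its momentum $\mathbf k_c$ towards the target, and every backbone vertex emits one gluon with

$$
\mathbf q=\sum_{\rm in}\mathbf k-\sum_{\rm out}\mathbf k. \tag{4.2}
$$

The remnants take the recoil from the links attached to them, so transverse momentum is conserved. The gluon is placed at the rapidity of the entrance or exit of its hardest link, averaged in case of ties.

A rule for the colour flow is given in appendix B. Longitudinal recoil of the remnants, final state radiation and hadronization may be added by any prescription that depends only on the backbone and the beams.

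## 5 Self-consistency and limiting cases

### 5.1 Exact frame independence

Our main result holds for all $Y$, $\mathbf b$, $\tau$ and $w$, with or without ordering, and for any sources.

> *The probability distribution of the backbone is the same for every $y_0\in[0,Y]$. Hence so are the non-diffractive cross section and the distribution of every final-state observable.*

Take a single Poisson process (3.2) on the whole interval $(0,Y)$. Call a sequence of links from $A$ to $B$ a *ladder* if consecutive links enter and leave a triangle through adjacent sides. Let $\mathcal G$ be the union of all ladders. Its definition does not involve $y_0$, and we show in three steps that section 4 generates $\mathcal G$.

**The two cascades.** The triangles below and above $y_0$ form independent Poisson processes. The exits reached from $A$ through the lower ones are the projectile cascade.

Now consider the entrances from which $B$ can be reached through the upper ones. The reflection $y\to Y-y$ preserves the intensity (3.2), exchanges entrances with exits, and preserves the definition of a link. It turns a passage from side $a$ to side $a'$ into one from $a'$ to $a$. Since adjacency is symmetric, one is allowed exactly when the other is. These entrances and their records therefore have precisely the distribution of the target cascade in section 4.1. This is the step that fails for a general cascade, which read backwards is a different process.

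**The interaction.** Take a projectile exit and a target entrance in the same mode, with $s<s'$. No lower triangle in that mode lies between them if and only if $s'<h$, and no upper one if and only if $h'<s$. Equalities have probability zero. Thus eq. (4.1) holds exactly when the pair is a link in the sense of section 3.4.

**The backbone.** Triangle rapidities increase along a ladder, because all $d_a\ge0$. Each ladder therefore has exactly one link that starts at $A$ or a lower triangle and ends at $B$ or an upper triangle. This link is an interaction, and the parts before and after it are chains in the two cascades. Conversely, joining an interaction to any two such chains gives a ladder. The backbone is thus $\mathcal G$, which completes the proof.

The model is also symmetric between projectile and target. Reflection combined with reversal of all dipoles preserves the distribution of triangles. In eq. (4.2) it exchanges incoming and outgoing links and changes the sign of each $\mathbf k$. Every gluon then keeps its $\mathbf q$ and has its rapidity mirrored, while the two sources (3.6) are exchanged.

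### 5.2 Inclusive observables

**Factorization.** Let $P_A(c,y)$ be the probability that $A$ interacts with the single mode $c$ at rapidity distance $y$. The backbone has a link in mode $c$ crossing $y$ exactly when this point is connected to both $A$ and $B$. These two conditions depend on the triangles below and above $y$ respectively, and so

$$
\text{Prob}(\text{backbone occupies } c \text{ at } y)=P_A(c,y)\,P_B(c,Y-y). \tag{5.1}
$$

This holds with all loops included, also when both hadrons are dense.

**Elastic scattering.** Let $Z(u,v)$ be the probability of no interaction when the exponents (3.6) of the two hadrons are multiplied by $u$ and $v$. In the eikonal formalism the elastic amplitude is obtained by halving the Born term. We adopt the corresponding prescription,

$$
T=1-Z\big(\tfrac1{\sqrt2},\tfrac1{\sqrt2}\big),\qquad \sigma_{\rm tot}=2\int d^2b\,T,\qquad \sigma_{\rm el}=\int d^2b\,T^2 .
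$$

These cross sections are frame independent by section 5.1.

At $y_0=Y$ we have $Z=\langle e^{-v\Lambda}\rangle$, where $\Lambda$ is the sum of the target exponents over the modes occupied by the evolved projectile. Jensen's inequality gives $Z(u,\sqrt2v)\ge Z(u,v)^{\sqrt2}$. Taking $y_0=0$ gives the same inequality in $u$. With $\sigma_{\rm nd}=\int d^2b\,[1-Z(1,1)]$ it follows that

$$
\sigma_{\rm tot}-\sigma_{\rm el}-\sigma_{\rm nd}=\int d^2b\,\Big[Z(1,1)-Z\big(\tfrac1{\sqrt2},\tfrac1{\sqrt2}\big)^2\Big]\ge0 .
$$

The cross section left for diffractive excitation is thus never negative.

### 5.3 The Mueller and BFKL limits

We now let $\tau\to0$ and $\Delta\to0$ at fixed $Y$, $N$, $w$ and cutoffs. In appendix A we show that the cascade converges to one in which dipoles have exact positions and evolve independently. For $\kappa=0$ this is Mueller's cascade. With eikonal sources the interaction probability then tends to $\langle1-S\rangle$ in the target rest frame, with the full amplitude (2.2).

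For impact-factor sources we keep $\Phi/\sqrt\tau$ fixed. This is the large-$N_c$ limit with $\tau\propto\alpha_s^2$, and the cross section is of order $\tau$. *Up to terms $o(\tau)$ the backbone is then a single ladder, and the cross section for $n$ gluons is*

$$
\begin{aligned}
d\sigma_n={}&d^2k_0\,\frac{\Phi_A(\mathbf k_0)}{k_0^2}\;\prod_{i=1}^n\frac{w_i}{\pi}\frac{d^2q_i}{q_i^2}\;\prod_{i=0}^n d\ell_i\,e^{-\Gamma(k_i)\ell_i}\;\frac{\Phi_B(\mathbf k_n)}{k_n^2}\\
&\times\delta\Big(Y-\sum_{i=0}^n\ell_i-\kappa\sum_{i=1}^n\Big|\ln\frac{k_i}{k_{i-1}}\Big|\Big),
\end{aligned} \tag{5.2}
$$

*where $\mathbf q_i=\mathbf k_{i-1}-\mathbf k_i$ and $\ell_i>0$ is the rapidity length of link $i$.* The statement holds after integration against any bounded continuous observable.

Appendix A reduces the cross section to the two end factors times the expected number of chains in the independent cascade. It remains to compute this number. By the Mecke formula [18], the expected sum of a function over the points of a Poisson process is its integral against the intensity, with the other points still Poisson distributed. A dipole therefore enters a triangle after a link of length $\ell$ with expected density $K\,d^2x_3\,d\ell\,e^{-\Gamma\ell}$. The last link contributes only the exponential, and eq. (3.5) gives the rapidity used at each vertex.

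Let the chain continue from the parent $\mathbf r$ through a daughter $\mathbf r'$. The other daughter is then $\mathbf r-\mathbf r'$. The inversion $\mathbf k=\mathbf r/r^2$ gives $d^2r'=d^2k'/k'^4$ and $|\mathbf r-\mathbf r'|=q/(kk')$, so that

$$
\frac{w}{2\pi}\,\frac{r^2\,d^2r'}{r'^2\,|\mathbf r-\mathbf r'|^2}=\frac{w}{2\pi}\,\frac{d^2q}{q^2}. \tag{5.3}
$$

Adding the two choices of daughter gives eq. (5.2). The likeness of the coordinate and momentum kernels is well known [19]. Here it gives the exclusive weights for all momenta, not only for strongly ordered ones.

**LL evolution.** For $w=\bar\alpha$ and $\rho\ll r\ll R$ we have $\Gamma\simeq\bar\alpha\ln(r^2/\rho^2)=\bar\alpha\ln(k^2/q_0^2)$, with $q_0=\rho k^2$. The cutoff $|\mathbf r-\mathbf r'|>\rho$ removes soft real gluons below the same $q_0$. The exponentials are thus the Regge factors, and for $\kappa=0$ eq. (5.2) is the exclusive form of the BFKL cross section [20].

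**Hard gluons.** A local maximum $k$ along the ladder has two neighbouring gluons with $q\approx k$, and so gets the weight $d^2k/k^4$. In [3] a short daughter that does not evolve further gives its ends a large recoil, causing a tail $d^2q/q^2$ that must be reweighted. With eq. (4.2) such a daughter gives a soft gluon, $q=kk'|\mathbf r-\mathbf r'|$, and the tail does not arise.

**Ordering.** Let $\kappa=1$, let $\eta_i$ be the rapidity of gluon $i$, and put $Q_i=\max(k_{i-1},k_i)$. For $k_\perp$-changing gluons $Q_i\approx q_i$. By eq. (3.5), link $i$ starts at $\eta_i+\ln(Q_i/k_i)$ and ends at $\eta_{i+1}-\ln(Q_{i+1}/k_i)$. The condition $\ell_i>0$ then reads

$$
k_i^2>Q_iQ_{i+1}\,e^{-(\eta_{i+1}-\eta_i)} .
$$

This is the consistency constraint [21]. Since $Q_i,Q_{i+1}\ge k_i$, it implies $\eta_{i+1}-\eta_i>|\ln(Q_i/Q_{i+1})|$, which is ordering in both lightcone momenta $Qe^{\pm\eta}$. The same condition applies to every link, including the one on which the cascades interact.

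## 6 Conclusions

We have constructed a saturating dipole cascade in the transverse plane whose exclusive final states are exactly frame independent. The property survives a running coupling and lightcone ordering, and needs no tuning. The cascade reduces to Mueller's for small cells, and dilute collisions have the BFKL weights in momentum space. We have also shown that no swing or recombination at finite rates can make the eikonal LL scheme with independent splittings frame independent.

The construction is a model, and not a derivation of the pomeron Hamiltonian of QCD. Its loops come from a contact interaction and depend on $\tau$ and on the choice of cells. The two limits in section 5.3 use different sources and are taken at fixed energy and cutoffs. We have not estimated the corrections at realistic couplings, where the cells need not be small. Longitudinal momenta are ordered in the evolution, but their exact conservation is left to the treatment of the remnants.

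### 6.1 Outlook

The next step is to implement section 4, match it to final state radiation, and compare with minimum-bias data. Whether it describes them better than DIPSY is open. Any parameters tuned in this way will be independent of the frame, and varying $y_0$ will provide an exact test of the program.

## Appendices

## A The limit of small cells

Start from a finite set of dipoles, no two of which have the same pair of end points. We compare three cascades:

- (I) The model of section 3.
- (II) The same, except that every dipole has its own independent set of triangles, with the rate (3.3).
- (III) The continuum version of (II), with exact positions, the rate (2.1), and $d_a$ computed from exact lengths.

All three are finite, and the moment bound of section 4.1 holds uniformly in $\tau$.

**From (II) to (III).** The function $K(12|\cdot)$ is uniformly continuous in $L^1$ as a function of the parent. If a dipole in (II) lies within $\epsilon$ of its partner in (III), their two Poisson sets of points $(\mathbf x_3,y)$ can therefore be chosen identical, with a probability tending to 1 as $\epsilon,\Delta\to0$. The daughters then lie within $\epsilon+O(\Delta)$ of each other.

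The delays $d_a$ are continuous. In (III) the entrances, exits and rapidities of different triangles almost surely coincide neither with each other nor with 0 or $Y$. For small $\Delta$ the same links are thus formed. By induction over the finitely many generations, the two trees agree with a probability tending to 1, and their positions and rapidities converge.

**From (I) to (II).** Reveal the triangles of (I) one reached mode at a time. The new triangles in a mode are distributed as in (II), except that those with a side in a previously examined mode are omitted. A dipole is not affected by the triangle that created it. Hence (I) and (II) can be made identical unless, in (II), two dipoles share a mode, or a triangle of one dipole has a side in the mode of another dipole which that triangle did not create.

In (III) all points $\mathbf x_3$ are almost surely distinct from each other and from the initial end points. Each daughter joins the new point of its triangle to an older point. It follows that no two dipoles have the same pair of end points, and that the only dipoles lying along the edges of a triangle are its parent and its own daughters. The finitely many points have a positive minimum separation. Both exceptional cases therefore have a probability tending to zero with $\Delta$.

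**Cross sections.** By section 5.1 we may take $y_0=Y$. Let $c_1,\dots,c_m$ be the modes occupied by the projectile at $Y$. The probability of no interaction is $\exp(-\sum_i\lambda^B_{c_i})$. For eikonal sources whose valence end points differ between the two hadrons, this converges to eq. (2.2). It is bounded, so its average converges too.

For impact-factor sources put $\Phi=\sqrt\tau\,\hat\Phi$. By eq. (3.6), $A$ is the set of modes of a Poisson process of dipoles with random indices and the fixed intensity $g\,\hat\Phi_A\,d\mu/k^2$. For the target, $\lambda^B_c=O(\tau)$ uniformly, and

$$
\int d^2b\,\lambda^B_c=\tau\,\big\langle\hat\Phi_B/k^2\big\rangle_C .
$$

For a given cascade, the cross section for $c_i$ alone to interact is this expression times $1+O(m\tau)$. The cross section for two or more interactions is $O(m^2\tau^2)$.

Cascades where the comparison with (III) fails contribute at most a constant times $\tau\langle m\,1_{\rm fail}\rangle$. This is $o(\tau)$ by the Cauchy–Schwarz inequality and the moment bound. In the remaining cascades each $c_i$ is reached by a single chain. Thus, for a bounded continuous observable $O$,

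$$
\int O\,d\sigma=\tau\,\Big\langle\sum_{\rm chains}O\,\frac{\hat\Phi_B(\mathbf k_n)}{k_n^2}\Big\rangle_{\rm (III)}+o(\tau).
$$

Since (III) is translation invariant, the profile of the first dipole integrates to 1 and leaves $d^2k_0\,\hat\Phi_A/k_0^2$. With $\tau\hat\Phi_A\hat\Phi_B=\Phi_A\Phi_B$ these are the end factors in eq. (5.2).

## B Colour flow

Any rule that depends only on the backbone preserves frame independence, and we give one example. Draw each link as two colour lines, one for each end of its dipole. At a vertex, order the links around the ring (3.4) and join the facing lines of consecutive links. Insert the gluon on the junction that skips the most unused sides. Ties, and the order of links sharing a side, are resolved at random.

Lines reaching a hadron are attached to its remnant. A closed line without gluons is dropped, and one with a single gluon is merged with the line of the parton nearest in rapidity.

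For a single ladder this gives two strings between the remnants, with each gluon on the side where the end point moved. The two sides have equal weight by eq. (5.3).
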